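# Rational singularities of normalized orbit closures for the representations associated to gradings of Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $\mathbb Z$-grading of a complex semisimple Lie algebra, the normalization of each $G_0$-orbit closure in $\mathfrak g_1$ has rational singularities. The proof is independent of the type. We deduce the same property for all irreducible representations with finitely many orbits. For periodic gradings we prove it for all nilpotent orbits in the classical types (triality excepted), and for the even orbits and the components of the nullcone in all types.

## Introduction

By Kac's classification [K80], [DK85], almost every irreducible representation with finitely many orbits comes from a graded Lie algebra. One marks a node $\alpha_k$ of a Dynkin diagram $X_n$ and grades the simple Lie algebra,
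$$\mathfrak g=\bigoplus_i\mathfrak g_i,$$
by the coefficient of $\alpha_k$. The connected group $G_0$ with Lie algebra $\mathfrak g_0$ then acts on $\mathfrak g_1$. These representations $(X_n,\alpha_k)$ are said to be of type I.

Their orbit closures need not be normal or Cohen–Macaulay. Kraśkiewicz and Weyman found that the normalizations nevertheless have rational singularities in types $E_6$, $F_4$, $G_2$ [KW12] and $E_7$ [KW13]. This fact turns their Euler characteristic calculations into Hilbert series. Their proof is a computer check for each orbit.

The main result of this paper, Theorem 3.1, is that **the normalization of every orbit closure in $\mathfrak g_1$ has rational singularities, for every $\mathbb Z$-grading of every semisimple Lie algebra**. This includes $E_8$, the classical series, and any number of marked nodes. We extend it in two directions.

- Theorem 4.1 covers all irreducible representations with finitely many orbits, including those not of type I.
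- Theorems 5.2 and 5.4 concern $\mathbb Z/m$-gradings. They cover all nilpotent orbits in the classical types, triality excepted, and so all classical symmetric pairs. In the other types they cover the even orbits and the components of the nullcone. We do not settle the remaining orbits there.

Several families were known before. Equioriented quivers of type $A$ are treated in [ADK81], cyclic quivers in [Lu90], and adjoint nilpotent orbits in [H91], [Pa91]. Orthogonal and symplectic rank varieties are studied in [Lo07]. For symmetric pairs the statement is asserted in the preprint [C25]. As far as we can see, the Grauert–Riemenschneider argument there gives vanishing for the canonical bundle of the desingularization, not for its structure sheaf. We do not use it.

Our method is to find the relevant homogeneous vector bundles among the fixed loci in $T^*(G/P)$. For a torus action we combine the Koszul complex of Carrell and Lieberman [CL73] with a vanishing theorem for symplectic resolutions [Ka06]. A related use of Hodge theory appears in [Gi12]. For an automorphism of finite order we resolve the diagonal by a tilting bundle, an idea taken from [BH13] and [Pr26].

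The closest earlier result is Propp's theorem [Pr26] that coherent Springer sheaves lie in cohomological degree zero. For inner automorphisms, our vanishing on fixed loci is a localized form of that theorem. Its consequences for orbit closures do not seem to have been drawn. The fixed loci do not give all orbits of a periodic grading, and in the classical types we reach the others by a doubling construction.

Section 1 contains the notation and two reduction lemmas. Section 2 proves the vanishing results for fixed loci. Sections 3, 4 and 5 treat the three classes of representations in turn. The last section lists the consequences for free resolutions, Hilbert series, normality and the Gorenstein property.

## §1. The gradings and the desingularizations of orbit closures

We work over $\mathbb C$. We write $N(Y)$ for the normalization of a variety $Y$, and say that $Y$ *has property* (R) if $N(Y)$ has rational singularities.

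Let $\mathfrak g$ be semisimple with adjoint group $G$, and let $\mathfrak g=\bigoplus\mathfrak g_i$ be a grading by $\mathbb Z$ or by $\mathbb Z/m$. Let $G_0\subset G$ be the connected subgroup with Lie algebra $\mathfrak g_0$.

A $\mathbb Z$-grading is given by a cocharacter $\lambda:\mathbb C^*\to G$, where $\lambda(t)$ acts on $\mathfrak g_i$ by $t^i$. We put $x=d\lambda(1)$. In this case all elements of $\mathfrak g_1$ are nilpotent. A $\mathbb Z/m$-grading is given by the automorphism $\theta$ acting on $\mathfrak g_i$ by $\zeta^i$, where $\zeta$ is a primitive $m$-th root of unity.

In both cases $\mathfrak g_1$ contains finitely many nilpotent $G_0$-orbits. Each nilpotent $e\in\mathfrak g_1$ lies in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\mathfrak g_0$ and $f\in\mathfrak g_{-1}$ [V76], [V87]. For $e=0$ we take $h=0$. Let $\mathfrak g(j)$ and $\mathfrak g_i(j)$ be the $j$-eigenspaces of $\operatorname{ad}h$. The element $e$ is *even* if $\mathfrak g(j)=0$ for all odd $j$.

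Let $P_0\subset G_0$ be the parabolic subgroup with Lie algebra $\mathfrak g_0(\ge0)$. Put
$$U=\mathfrak g_1(\ge2),\qquad Z(e)=G_0\times^{P_0}U .$$
The following fact is standard.

**Proposition 1.1.** *The map $Z(e)\to\mathfrak g_1$, $(g,u)\mapsto gu$, is a projective desingularization of $\overline{G_0e}$.*

*Proof.* The map is projective because $Z(e)$ is closed in $G_0/P_0\times\mathfrak g_1$. By $\mathfrak{sl}_2$-theory, $[\mathfrak g_0(\ge0),e]=U$. So $P_0e$ is open in $U$, and the image is $\overline{G_0e}$.

The centralizer of $e$ in $G$ lies in the parabolic subgroup with Lie algebra $\mathfrak g(\ge0)$ [CM93]. Hence its centralizer in $G_0$ lies in $P_0$. Therefore the open set $G_0\times^{P_0}P_0e$ maps isomorphically onto $G_0e$. ∎

**Lemma 1.2.** *Let $q:Z\to Y$ be a projective surjection of irreducible varieties, with $Y$ affine. Assume that $Z$ has rational singularities and that $H^i(Z,\mathcal O_Z)=0$ for $i>0$. Then $Y$ has property* (R).

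*Proof.* Since $Z$ is normal, $q$ lifts to $q':Z\to N(Y)$. By assumption $Rq'_*\mathcal O_Z=q'_*\mathcal O_Z$. Its ring of sections is a domain, finite over the normal ring $\mathbb C[N(Y)]$. The trace divided by the degree is therefore a left inverse of $\mathcal O_{N(Y)}\to Rq'_*\mathcal O_Z$.

Kovács's criterion [Ko00, Theorem 1] says that if such a left inverse exists and $Z$ has rational singularities, then so does the target. ∎

**Lemma 1.3.** *Let $V,V'$ be representations of a connected group $K$. Suppose that $v'\in V'$ has an open orbit, with stabilizer $H$, and let $v\in V$. If $\overline{K(v,v')}$ has property* (R), *then so does $\overline{H^\circ v}$.*

*Proof.* The open set $V\times Kv'$ is isomorphic to $K\times^HV$. It meets $\overline{K(v,v')}$ in $K\times^H\overline{Hv}$. The variety $K\times\overline{Hv}$ maps smoothly onto both $K\times^H\overline{Hv}$ and $\overline{Hv}$.

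Normalization commutes with smooth base change, and having rational singularities is local in the smooth topology. So $N(\overline{Hv})$ has rational singularities. One of its components is $N(\overline{H^\circ v})$. ∎

## §2. The fixed point technique

We start from a known vanishing theorem (compare [Ka06]).

**Theorem 2.1.** *For $X=T^*(G/B)$ we have $H^q(X,\Omega^p_X)=0$ whenever $q>p$.*

*Proof.* Let $d=\dim X$. The Springer map $\mu:X\to\mathfrak g$ is projective and semismall, so the direct image of $\mathbb Q_X[d]$ is perverse. By Saito's direct image theorem [Sa88], it underlies a Hodge module $M$ with
$$R\mu_*\Omega_X^k[d-k]\cong \operatorname{gr}^F_{-k}\operatorname{DR}(M).$$
The right side is a complex of coherent sheaves in degrees $\le0$. Hence $H^q(X,\Omega^k_X)=0$ for $q+k>d$. The symplectic form gives $\Omega^p_X\cong\Omega_X^{d-p}$, and we take $k=d-p$. ∎

This vanishing passes to the fixed points of a torus.

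**Proposition 2.2.** *Let $\mathbb C^*$ act on a smooth variety $X$ with fixed locus $Z$. If $H^q(X,\Omega_X^p)=0$ for all $q>p$, then $H^q(Z,\Omega^p_Z)=0$ for all $q>p$. In particular $H^q(Z,\mathcal O_Z)=0$ for $q>0$.*

*Proof.* Let $v$ be the vector field of the action. Its zero set is the smooth variety $Z$. Consider the complex
$$\mathcal K:\qquad\cdots\xrightarrow{\iota_v}\Omega^2_X\xrightarrow{\iota_v}\Omega^1_X\xrightarrow{\iota_v}\mathcal O_X,$$
with $\Omega^p_X$ in degree $-p$. The group $H^q(X,\Omega_X^p)$ contributes to its hypercohomology in degree $q-p$. So $\mathbb H^k(X,\mathcal K)=0$ for $k>0$.

Since $v$ vanishes on $Z$, restriction of forms is a map of complexes
$$r:\mathcal K\longrightarrow\bigoplus_p\Omega^p_Z[p],$$
where the target has zero differential. We claim that $r$ is a quasi-isomorphism.

Outside $Z$ the complex $\mathcal K$ is exact. At a point of $Z$ choose formal coordinates $u_1,\dots,u_a$ of weight zero and $w_1,\dots,w_b$ of weights $m_i\ne0$. Then $v=\sum m_iw_i\,\partial/\partial w_i$. The completion of $\mathcal K$ is the tensor product of $\bigwedge(du_1,\dots,du_a)$ with the Koszul complex of the regular sequence $m_1w_1,\dots,m_bw_b$. The map $r$ is the augmentation, which proves the claim.

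Thus $H^q(Z,\Omega^p_Z)$ is a direct summand of $\mathbb H^{q-p}(X,\mathcal K)$. ∎

The next proposition is needed only in section 5. A *tilting generator* on $X$ is a vector bundle $E$ that generates $D(\operatorname{QCoh}X)$ and has $\operatorname{Ext}^i(E,E)=0$ for $i\neq0$.

**Proposition 2.3.** *Let $t$ be an automorphism of finite order of a smooth quasi-projective variety $X$, with fixed locus $Z$. Suppose that $X$ has a tilting generator $E$ with $\operatorname{Ext}^i(E,t^*E)=0$ for $i>0$. Then $H^i(Z,\mathcal O_Z)=0$ for $i>0$.*

*Proof.* Let $\Delta,\Gamma\subset X\times X$ be the diagonal and the graph of $t$. Put
$$T(\mathcal F)=R\Gamma(X\times X,\mathcal F\otimes^L\mathcal O_\Gamma).$$

By [BV03, Lemma 3.4.1] and the Künneth formula, $\mathbb E=E^\vee\boxtimes E$ is a tilting generator on $X\times X$. So $R\operatorname{Hom}(\mathbb E,-)$ is an equivalence onto the derived category of $\operatorname{End}(\mathbb E)$-modules. It sends the perfect complex $\mathcal O_\Delta$ to $\operatorname{End}(E)$, placed in degree zero. This module therefore has a finite resolution by finitely generated projectives.

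It follows that $\mathcal O_\Delta$ is an iterated extension of direct summands of objects $\mathbb E^{\oplus a}[k]$ with $k\ge0$. The complex $T(\mathbb E)=R\operatorname{Hom}(E,t^*E)$ has no cohomology in positive degrees. Hence neither does $T(\mathcal O_\Delta)$.

Restriction to $Z\times Z$ gives a map
$$\mathcal O_\Delta\otimes^L_{X\times X}\mathcal O_\Gamma\longrightarrow\mathcal O_{\Delta_Z}\otimes^L_{Z\times Z}\mathcal O_{\Delta_Z}.\tag{1}$$
We check that it is a quasi-isomorphism (compare [ACH19]). Both sides are supported on $\Delta_Z$. At a point of $Z$ choose formal coordinates with $t(u,w)=(u,\tau w)$, where $1-\tau$ is invertible. Resolve $\mathcal O_\Delta$ by the Koszul complex on $(u-u',w-w')$.

The left side of (1) becomes the Koszul complex of $(0,(1-\tau)w)$ over $\mathbb C[[u,w]]$. The right side becomes the Koszul complex of the zero sequence over $\mathbb C[[u]]$. The map is the augmentation in the variables $w$, hence a quasi-isomorphism.

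Finally, the composition
$$\mathcal O_{Z\times Z}\otimes^L\mathcal O_{\Delta_Z}\to\mathcal O_{\Delta_Z}\otimes^L\mathcal O_{\Delta_Z}\to\mathcal O_{\Delta_Z}$$
is the identity. So $H^i(Z,\mathcal O_Z)$ is a direct summand of $H^i(T(\mathcal O_\Delta))$. ∎

## §3. The $\mathbb Z$-gradings

**Theorem 3.1.** *Let $\mathfrak g$ be a $\mathbb Z$-graded semisimple Lie algebra and let $e\in\mathfrak g_1$. Then $H^i(Z(e),\mathcal O_{Z(e)})=0$ for $i>0$, and the normalization of $\overline{G_0e}$ has rational singularities.*

*Proof.* The elements $x$ and $h$ are semisimple and commute. Choose a Cartan subalgebra containing both. It lies in $\mathfrak g_0$. Choose in it an element $z$ on which all roots are real and nonzero.

Call a root $\alpha$ positive if the vector
$$\bigl(\alpha(h)-2\alpha(x),\ \alpha(x),\ \alpha(z)\bigr)$$
is lexicographically positive. This defines a graded Borel subalgebra $\mathfrak b$ with nilradical $\mathfrak n$.

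A root of degree $1$ is positive exactly when $\alpha(h)\ge2$. A positive root of degree $0$ has $\alpha(h)\ge0$. Let $B_0\subset G_0$ be the Borel subgroup with Lie algebra $\mathfrak b\cap\mathfrak g_0$. We have shown that
$$\mathfrak n\cap\mathfrak g_1=U,\qquad B_0\subset P_0 .\tag{2}$$

View $X=T^*(G/B)$ as the variety of pairs $(\mathfrak b',y)$, where $\mathfrak b'$ is a Borel subalgebra and $y$ lies in its nilradical. Let $\mathbb C^*$ act by
$$t\cdot(\mathfrak b',y)=(\lambda(t)\mathfrak b',\ t^{-1}\lambda(t)y).$$
A pair is fixed exactly when $\mathfrak b'$ is graded and $y\in\mathfrak g_1$.

The graded Borel subalgebras form a smooth variety. Its tangent space at $\mathfrak b'$ is $\mathfrak g_0/(\mathfrak b'\cap\mathfrak g_0)$. So all $G_0$-orbits in it are open, and hence also closed. By (2), the part of $X^{\mathbb C^*}$ lying over $G_0\mathfrak b$ is
$$Z'=G_0\times^{B_0}U .$$
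Thus $Z'$ is a connected component of $X^{\mathbb C^*}$. Theorem 2.1 and Proposition 2.2 give $H^i(Z',\mathcal O_{Z'})=0$ for $i>0$.

The projection $Z'\to Z(e)$ is a locally trivial fibration with fibre the flag variety $P_0/B_0$. So the structure sheaves of $Z'$ and $Z(e)$ have the same cohomology. Now apply Proposition 1.1 and Lemma 1.2. ∎

## §4. The irreducible representations that are not of type I

**Theorem 4.1.** *Let a connected reductive group act irreducibly on a vector space with finitely many orbits. Then the normalization of every orbit closure has rational singularities.*

*Proof.* The connected group of scalars permutes the finitely many orbits trivially, so we may add it to the group. By the classification [K80], [DK85] (see also [KKY86]), the resulting linear group is of type I or is the product of the scalars with one of
$$G_2,\quad Spin_9,\quad Spin_{11},\quad Spin_7\otimes SL_2,\quad Spin_7\otimes SL_3,$$
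$$SL_2\otimes SL_3\otimes SL_n\ (n\ge6),\quad Sp_{2n}\otimes SO_3\ (n\ge2),\quad G_2\otimes SL_2 .$$
Here $G_2$ acts on $\mathbb C^7$ and the spin groups act on their spin modules. Type I is covered by Theorem 3.1. We go through the list.

♠ **The first five cases.** Mark two nodes of a Dynkin diagram, numbered as in Bourbaki. Then $\mathfrak g_1=V\oplus V'$, and the centre of $G_0$ scales the two summands independently. In the table, $H'$ is the semisimple part of the connected stabilizer of a general $v'\in V'$.

| diagram | marked nodes | $(G_0,G_0)$ | $V'$ | $V$ | $H'$ |
|---|---|---|---|---|---|
| $E_8$ | $\alpha_2,\alpha_8$ | $SL_7$ | $\bigwedge^3\mathbb C^7$ | $\mathbb C^7$ | $G_2$ |
| $E_7$ | $\alpha_1,\alpha_7$ | $Spin_{10}$ | $\mathbb C^{10}$ | $\mathbb C^{16}$ | $Spin_9$ |
| $E_8$ | $\alpha_1,\alpha_8$ | $Spin_{12}$ | $\mathbb C^{12}$ | $\mathbb C^{32}$ | $Spin_{11}$ |
| $E_7$ | $\alpha_1,\alpha_6$ | $Spin_8\times SL_2$ | $8_v$ | $8_s\otimes\mathbb C^2$ | $Spin_7\times SL_2$ |
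| $E_8$ | $\alpha_1,\alpha_6$ | $Spin_8\times SL_3$ | $8_v$ | $8_s\otimes\mathbb C^3$ | $Spin_7\times SL_3$ |

In each row $v'$ has an open orbit, and its connected stabilizer acts on $V$ as $H'\times\mathbb C^*$. Theorem 3.1 and Lemma 1.3 apply.

♠ **The case $SL_2\otimes SL_3\otimes SL_n$.** We use the reduction for degenerate orbits from [KW12, §4]. The tensors of rank $6$ in $\mathbb C^6\otimes\mathbb C^n$ form the open orbit. Every other orbit closure is $GL_n\cdot Y$, where $Y\subset\mathbb C^6\otimes\mathbb C^5$ is an orbit closure for $(E_8,\alpha_4)$.

The action of the monoid $\operatorname{End}(\mathbb C^5)$ on $Y$ lifts to $N(Y)$. So $\mathbb C[N(Y)]$ is a sum of Schur modules $S_\nu(\mathbb C^{5*})$ with $\nu$ a partition.

Let $Z$ be the associated bundle with fibre $N(Y)$ over $\operatorname{Grass}(5,n)$. It has rational singularities by Theorem 3.1. The direct image of $\mathcal O_Z$ on the Grassmannian is a sum of bundles $S_\nu\mathcal R^*$, where $\mathcal R$ is the tautological subbundle. These have no higher cohomology by Bott's theorem. Lemma 1.2 applies to $Z\to GL_n\cdot Y$.

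♠ **The case $Sp_{2n}\otimes SO_3$.** The space is $V=\operatorname{Hom}(\mathbb C^3,\mathbb C^{2n})$. Let $\omega$ be the symplectic form. By Witt's theorem, the $Sp_{2n}\times\mathbb C^*$-orbit of $A\in V$ is determined by the pair
$$\ker A\subset\operatorname{rad}(A^*\omega).$$
The radical is a line or all of $\mathbb C^3$. So the pair involves at most one proper nonzero subspace $S$.

Suppose there is no such $S$, or $S$ is nondegenerate for the quadratic form. Then the orbit is dense in an orbit of $Sp_{2n}\times GL_3$, and this is the case $(C_{n+3},\alpha_3)$.

Otherwise $S$ moves in a conic $C\cong\mathbb P^1$. The orbit closure is then the image of a closed subvariety $Z\subset C\times V$, which is a homogeneous fibration over $C$. Its fibre is a linear space, the quadric $\omega(v_1,v_2)=0$, or the variety of complexes $\omega(v_1,v_2)=\omega(v_1,v_3)=0$. All of these have rational singularities [Ke75].

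On $C\times V$ we have $H^1(\mathcal O)=0$, and coherent cohomology vanishes in degrees $\geq2$. So the quotient $\mathcal O_Z$ has no higher cohomology. Lemma 1.2 applies.

♠ **The case $G_2\otimes SL_2$.** The orbits correspond to the $G_2$-orbits of subspaces $W\subset\mathbb C^7$ of dimension at most $2$. If $G_2W$ is dense in $SO_7W$, the orbit closure is one for $(B_5,\alpha_2)$. This is always so when $\dim W\le1$. We find the planes for which it fails.

For an isotropic line $L$ put $L_4=\{v: v\times L\subset L\}$, where $\times$ is the invariant cross product. If $L$ has the highest weight $\omega_1=2\alpha_1+\alpha_2$, then $L_4$ has the weights $\omega_1,\ \alpha_1+\alpha_2,\ \alpha_1,\ 0$. Their sum is $2\omega_1$.

Suppose $W$ contains a non-isotropic vector $v$. The stabilizer of $v$ is $SL_3$, and $v^\perp=\mathbb C^3\oplus\mathbb C^{3*}$ is the eigenspace decomposition for $v\times(-)$. Write $W=\langle v,(w',w'')\rangle$.

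The group $SL_3$ is transitive on the non-isotropic lines of $v^\perp$, and on the isotropic lines with $w',w''\neq0$. These two cases give dense orbits. The planes with $w'=0$ or $w''=0$ form a single orbit, because an element sending $v$ to $-v$ exchanges the summands. They are the general members of the family
$$Y_1=\{L\subset W\subset L_4\},$$
a $\mathbb P^2$-bundle over the five-dimensional quadric.

Suppose $W\supset L$ is isotropic. The stabilizer of $L$ is transitive on the isotropic lines of $L^\perp/L$ outside $L_4/L$. Indeed, its Levi factor is transitive on $\mathbb P(L^\perp/L_4)$, and its unipotent radical is transitive on the fibres. This gives a dense orbit. The other isotropic planes form the closed orbit $Y_2=G_2/P_2$.

Let $Z_i$ be the total space of $\mathcal W\otimes\mathbb C^2$ over $Y_i$, where $\mathcal W$ is the tautological plane. It desingularizes the corresponding orbit closure. Put $H=c_1(L^*)$ and $D=c_1(\mathcal W^*)$. Both classes are nef. Since $c_1(L_4/L)=-H$, we get
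$$K_{Y_1}=-5H+3(H-D)+H=-H-3D,\qquad K_{Y_2}=-3D .$$
Hence $-K_{Z_1}=H+D$ and $-K_{Z_2}=D$ are nef. The relative Kawamata–Viehweg theorem gives $H^j(Z_i,\mathcal O_{Z_i})=0$ for $j>0$. Lemma 1.2 applies. ∎

## §5. The periodic gradings

In this section $\mathfrak g$ is graded by $\mathbb Z/m$.

### 5.1. The orbits coming from stable parabolic subalgebras

Write $X_P=T^*(G/P)$. We use the following result of Bezrukavnikov and Mirković.

**Theorem 5.1** ([BM13, §1.5 and §4]). *Each $X_P$ has a tilting generator $E_P$. The corresponding t-structure on $D^b(\operatorname{Coh}X_P)$, with*
$$D^{\le0}=\{\mathcal F:\operatorname{Ext}^{i}(E_P,\mathcal F)=0\text{ for }i>0\},$$
*is characterized as follows.*

a) *For $P=B$ it is the unique t-structure for which $R\Gamma$ is exact and the positive generators of the affine braid group act by right exact functors.*

b) *For general $P$ it is the unique t-structure making the following functor exact: pull back and push forward along $X_P\leftarrow X_P\times_{G/P}G/B\hookrightarrow X_B$, then twist by $\rho$.*

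**Theorem 5.2.** *Let $\mathfrak p$ be a $\theta$-stable parabolic subalgebra with nilradical $\mathfrak u$. Then $G_0(\mathfrak u\cap\mathfrak g_1)$ has property* (R). *In particular, property* (R) *holds for*

a) *the closure of every even nilpotent orbit in $\mathfrak g_1$;*

b) *every irreducible component of the cone of nilpotent elements of $\mathfrak g_1$.*

*Proof.* View $X_P$ as the variety of pairs $(\mathfrak p',y)$, with $\mathfrak p'$ conjugate to $\mathfrak p$ and $y$ in its nilradical. The formula
$$t(\mathfrak p',y)=(\theta\mathfrak p',\ \zeta^{-1}\theta y)$$
defines an automorphism of finite order of $X_P$, and likewise of $X_B$.

The functor $t^*$ commutes with $R\Gamma$ and with the correspondence in Theorem 5.1 b). It fixes $\mathcal O(\rho)$. It permutes the braid generators by the diagram automorphism that $\theta$ induces. By uniqueness, $t^*$ preserves the t-structures. Since $E_P\in D^{\le0}$, we get $\operatorname{Ext}^i(E_P,t^*E_P)=0$ for $i>0$. By Proposition 2.3, the structure sheaf of $X_P^t$ has no higher cohomology.

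As in section 3, the $G_0$-orbits on $(G/P)^\theta$ are open and closed. So $G_0\cap P$ is parabolic in $G_0$, and
$$G_0\times^{G_0\cap P}(\mathfrak u\cap\mathfrak g_1)$$
is a component of $X_P^t$. Lemma 1.2 gives the first assertion.

Now take $\mathfrak p=\mathfrak g(\ge0)$ for a nilpotent $e\in\mathfrak g_1$. If $e$ is even, then $\mathfrak u\cap\mathfrak g_1=U$, which gives a). In general $G_0(\mathfrak u\cap\mathfrak g_1)$ is closed and irreducible, consists of nilpotent elements, and contains $G_0e$. Choosing $G_0e$ dense in a given component gives b). ∎

### 5.2. The classical types

We reduce to even orbits of a larger Lie algebra. Fix vector spaces $V_1,\dots,V_r$ and signs $\varepsilon,\varepsilon'$. Let $M=M(V_1,\dots,V_r;\varepsilon,\varepsilon')$ be the space of chains
$$V_1^*\xrightarrow{a}V_1\xrightarrow{y_1}\cdots\xrightarrow{y_{r-1}}V_r\xrightarrow{b}V_r^*,\qquad a^T=\varepsilon a,\quad b^T=\varepsilon'b ,$$
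with the action of $\prod GL(V_i)$.

For $1\le i\le r$ put $W_i=V_i$ and $W_{2r+1-i}=V_i^*$. Let $W=\bigoplus_{i\in\mathbb Z/2r}W_i$. The maps $a,y_i,b,y_i^T$ together form an endomorphism $\hat y$ of $W$ of degree one.

**Lemma 5.3.** *The map $y\mapsto\hat y$ identifies $M$, with its group action, with the representation $\mathfrak g_1$ of a periodic grading of $\mathfrak{sp}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sl}(W)$.*

*Proof.* Let $\langle\ ,\ \rangle$ be the canonical symmetric pairing on $W$. Put $\sigma_r=\varepsilon'$, $\sigma_{2r}=\varepsilon$, and $\sigma_i=1$ otherwise. The endomorphisms $\hat y$ are exactly those of degree one that satisfy
$$\langle\hat yu,v\rangle=\sigma_i\langle u,\hat yv\rangle\qquad(u\in W_i).$$

Let $\kappa=1$ if $\varepsilon=\varepsilon'$, and let $\kappa$ be a primitive $4r$-th root of unity otherwise. Then the recursion $c_1=1$, $c_{i+1}=-\kappa\sigma_ic_i$ is consistent modulo $2r$. Define $\beta(u,v)=c_i\langle u,v\rangle$ for $u\in W_i$. The condition on $\hat y$ becomes
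$$\beta(\hat yu,v)=-\kappa\,\beta(u,\hat yv).$$
For $u\in W_i$ we also have $\beta(u,v)=\gamma_i\beta(v,u)$, where $\gamma_i=c_i/c_{2r+1-i}$. These scalars satisfy $\gamma_{i+1}=\kappa^2\gamma_i$.

If $\kappa=1$, then $\gamma_i=-\varepsilon'$ for all $i$. So $\beta$ is symplectic or orthogonal. Grade its Lie algebra by degree modulo $2r$. Then $\mathfrak g_0=\bigoplus\mathfrak{gl}(V_i)$ and $\mathfrak g_1=M$.

If $\kappa\ne1$, define an automorphism $\theta$ of $\mathfrak{sl}(W)$ by $\beta(\theta(z)u,v)=-\beta(u,zv)$. Then $\theta^2$ acts by $\kappa^{-2k}$ on endomorphisms of degree $k$. So $\theta^{4r}=1$. The eigenspaces for $1$ and for $\zeta=\kappa^{-1}$ lie in degrees $0$ and $1$ respectively. They are $\bigoplus\mathfrak{gl}(V_i)$ and $M$. ∎

**Theorem 5.4.** *Let $\mathfrak g$ be $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$, with a periodic grading. In the last case assume that $\theta$ is induced by an element of $O(V)$. Then the normalization of every nilpotent $G_0$-orbit closure in $\mathfrak g_1$ has rational singularities.*

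Up to conjugacy, the assumption excludes only the trialities of $\mathfrak{so}_8$.

*Proof.* We first recall the description of these gradings [V76, §7], [YY19]. Either $\theta$ is conjugation by a semisimple operator $s$, or $\mathfrak g=\mathfrak{sl}(V)$ and $\theta$ is minus the adjoint for a nondegenerate bilinear form. In the second case $\theta^2$ is conjugation by the asymmetry operator $s$ of the form.

The eigenspaces of $s$ are arranged in cycles, and an element of $\mathfrak g_1$ maps each eigenspace to the next. When there is a form, it pairs the eigenspaces with inverse eigenvalues. This duality either exchanges two cycles or reflects a cycle. A reflection has two fixed points. Each is a vertex carrying a symmetric or skew nondegenerate form, or an arrow carrying a symmetric or skew map.

Ignoring a possible trace condition, which does not affect nilpotent orbits, $(G_0,\mathfrak g_1)$ is therefore a product of representations of two kinds:

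1. the representation space of a cyclic quiver, with the group $\prod GL(V_i)$;
2. a space $M(V_1,\dots,V_r;\varepsilon,\varepsilon')$ in which none, one or both of $a,b$ are held fixed and invertible, with the connected stabilizer of the fixed maps as group. Both can be fixed only if $r\ge2$.

Property (R) is preserved by products, so we consider a single factor.

Let $y$ be a nilpotent element in a factor of the second kind. Include the fixed maps in $\hat y$. Then $\hat y$ is nilpotent, because its composition around the cycle agrees with that of $y$ up to a nonzero scalar.

Double every vertex, that is, consider
$$M'=M(V_1,V_1,V_2,V_2,\dots,V_r,V_r;\varepsilon,\varepsilon').$$
Write $M'=\mathfrak g_1\oplus V'$, where $V'$ consists of the new arrows $V_i\to V_i$ and of the arrows that were held fixed. Let $v'\in V'$ consist of the identity maps and the fixed maps. The orbit of $v'$ is open, and its connected stabilizer acts on $\mathfrak g_1$ as $G_0$.

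The endomorphism attached to $e=(y,v')\in M'$ is
$$W\oplus W\to W\oplus W,\qquad(u,v)\mapsto(\hat yv,\ u).$$
A Jordan chain of $\hat y$ of length $k$ gives the Jordan chain $(u,0),(0,u),(\hat yu,0),\dots$ of length $2k$. So all Jordan blocks of $e$ have even size. The eigenvalues of $h$ on $W\oplus W$ are then all odd, and those of $\operatorname{ad}h$ are all even.

Thus $e$ is an even nilpotent element of the graded Lie algebra that Lemma 5.3 attaches to $M'$. Its orbit closure has property (R) by Theorem 5.2 a). Lemma 1.3 gives property (R) for $\overline{G_0y}$.

For a factor of the first kind, double the vertices in the same way. The result is again a cyclic quiver, so it comes from an inner grading of a special linear Lie algebra. The same argument applies. ∎

## §6. Conclusions

Let $\overline{\mathcal O}=\overline{G_0e}$ be an orbit closure covered by Theorem 3.1, 5.2 or 5.4. Put $A=\mathbb C[\mathfrak g_1]$ and $R=\mathbb C[N(\overline{\mathcal O})]$. Let $\eta$ and $\xi$ be the bundles on $G_0/P_0$ with fibres $U^*$ and $(\mathfrak g_1/U)^*$.

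Fix a maximal torus and a Borel subgroup $B_0\subset P_0$ containing it. Let $\Phi_0^+$ be the roots of $B_0$ and let $\rho_0$ be their half sum. Let $\beta_1,\dots,\beta_s$ be the weights of $U$, with multiplicities.

**Proposition 6.1.**

a) *The ring $R$ is Cohen–Macaulay. Its minimal free resolution over $A$ has the terms*
$$\mathbb F_i=\bigoplus_{j\ge0}H^j\Bigl(G_0/P_0,\bigwedge\nolimits^{i+j}\xi\Bigr)\otimes A(-i-j).$$

b) *$\overline{\mathcal O}$ is normal if and only if $H^j(G_0/P_0,\bigwedge^j\xi)=0$ for all $j>0$. In that case it has rational singularities.*

c) *The Hilbert series of $R$ is*
$$\sum_{m_1,\dots,m_s\ge0}\ \prod_{\alpha\in\Phi_0^+}\frac{(\rho_0+\sum_km_k\beta_k,\ \alpha)}{(\rho_0,\alpha)}\ t^{\,m_1+\dots+m_s}.$$

d) *Write this series as $p(t)/(1-t)^{\dim\mathcal O}$. Then $R$ is Gorenstein if and only if the polynomial $p$ is palindromic.*

*Proof.* Since $N(\overline{\mathcal O})$ has rational singularities, $R$ is Cohen–Macaulay. By Proposition 1.1 we also have $R_j=H^0(G_0/P_0,S^j\eta)$, and the higher cohomology of $S^j\eta$ vanishes.

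Part a) now follows from [W03, Theorems 5.1.2 and 5.1.3]. Part b) follows because normality means $\mathbb F_0=A$. For c), pull $S^j\eta$ back to $G_0/B_0$, filter it by line bundles, and compute their Euler characteristics by Weyl's dimension formula. Part d) is Stanley's criterion for graded Cohen–Macaulay domains [St78, Theorem 4.4]. ∎

**Example 6.2.** For binary cubics with a double root, in the case $(G_2,\alpha_2)$, the $SL_2$-weights of $U$ are $3$ and $1$. The series is
$$\sum_{a,b\ge0}(3a+b+1)\,t^{a+b}=\frac{1+3t}{(1-t)^3}.$$
This agrees with the resolution in [KW12, §7.2].

**Remark 6.3.** It is natural to expect property (R) for every nilpotent orbit of every periodic grading. For simple $\mathfrak g$, the cases not decided here lie in the exceptional types and the trialities of $D_4$. They are the orbits whose closures are not of the form $G_0(\mathfrak u\cap\mathfrak g_1)$. The doubling in Theorem 5.4 uses the natural representation of a classical group, and we know no substitute for it in those types.
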